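\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\M}{\mathfrak M}
\newcommand{\alives}{\mathcal N}
\newcommand{\G}{\mathcal Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof of the CLT for branching processes]{A short proof of the central limit theorems for branching processes with an ergodic mean semigroup}
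\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the central limit theorems of Cloez and
Zalduendo for supercritical branching Markov processes with non-local branching,
under their assumptions. The fluctuation is a sum of one-step contributions of
individuals, and we replace these by Gaussian variables while keeping the
genealogy. Only orthogonality and Taylor's formula are needed. One inequality
covers the intrinsic martingale, the small branching case and the critical
branching case, and it improves the known rates of convergence. In the critical
case we show by an example that the original statement needs one more
hypothesis, the convergence of a normalised variance, and we prove that this
hypothesis is necessary and sufficient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a branching Markov process, each individual carries a trait which moves in a
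space $\mathcal X$ and governs its death and reproduction. Children may be born
away from their parent, and distinct individuals behave independently. In the
supercritical case the population grows like $e^{\lambda t}$, and its rescaled
empirical measure approaches a random multiple $W\gamma$ of a fixed measure.
This article is about the error in that law of large numbers.

For finitely many types the error has been understood since
\cite{KS66,Ath69}, see also \cite{Jan04}. It is asymptotically mixed Gaussian when
the spectral gap $\rho$ of the mean semigroup satisfies $2\rho>\lambda$ (small
branching) or $2\rho=\lambda$ (critical branching). Spatial versions with local
branching were obtained in \cite{AM15,RSZ14,RSZ17}. For non-local branching, Dean
and Horton \cite{DH25} prove functional limit theorems from a finite spectral
expansion of the semigroup, and Yang \cite{Yan25} treats superprocesses. The
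closest work to ours is that of Cloez and Zalduendo \cite{CZ25}. They assume only
a fourth moment and exponential ergodicity in weighted norms, and they obtain
rates of convergence. Their proof uses an induction on the moments of the
process in each regime, fourth moment bounds for the tail of the intrinsic
martingale, asymptotics for the second and third moments of the fluctuations,
Stein's equation with a random variance, and an optimised intermediate time.

The proof given here needs none of these steps. We write the fluctuation as a
sum of martingale differences, one for each individual and each unit of time.
Going through the generations in order, we exchange each of them for a Gaussian
variable with the same conditional variance. The usual obstacle to such an
exchange is that the variance still to come is random and depends on the term
being exchanged. In a branching process, that term influences only the variance
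produced by the descendants of one individual. We therefore carry this part of
the variance along with the individual. The variables to be compared are then
conditionally independent and have exactly the same first two moments, so that
Taylor's formula finishes the proof. The only moments of the process at large
times that we estimate are second moments.

The ingredients have a long history. The exchange method is Lindeberg's
\cite{Lin22}. Representing the remaining variance of a martingale by a Gaussian
variable is standard when the total conditional variance is deterministic
\cite{Bol82,Rol18}. Decompositions into centred individual contributions are
classical \cite{AH83}, and are combined with the martingale central limit theorem
in \cite{IKM24,KSH21}. Lemma~\ref{lem:d} collects familiar properties of smooth
metrics \cite{Zol76,DJN08}, which Neininger \cite{Nei15} used to study the error
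in a martingale limit. What we add is the exchange along the genealogy, with the
future variance left random (Proposition~\ref{prop:key}).

Section~\ref{sec:def} states the results and compares them with \cite{CZ25}.
Section~\ref{sec:martingale} contains the martingale decomposition, and
Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:applications},
which the proofs do not use, examines two critical models. The second one is a
counterexample to \cite[Theorem~2.4]{CZ25} as stated.

We write $\NN=\{0,1,\dots\}$, and $\|\cdot\|_p$ for the $L^p$ norm of a random
variable. All functions are measurable. The letter $\G$ denotes a standard
Gaussian variable independent of everything else. The constant $C$ may change
from line to line, but never depends on time or on the initial condition.

\section{Assumptions and main results}\label{sec:def}

Let $Z_t=\sum_{u\in\alives_t}\delta_{X^u_t}$ be a branching Markov process on
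$\mathcal X$, where $\alives_t$ is the finite or countable set of individuals
alive at time $t$. Let $(\mathcal F_t)$ be its filtration and $\PP_x$ its law when
$Z_0=\delta_x$. The branching property says that, for every $s\ge0$,
\[
Z_{s+t}=\sum_{u\in\alives_s}Z^u_t,\qquad t\ge0,
\]
where, given $\mathcal F_s$, the processes $Z^u$ are independent with laws
$\PP_{X^u_s}$. A superscript $u$ on a functional of the process means that it is
computed from $Z^u$. The mean semigroup is $\M_tf(x)=\EE_x(Z_t(f))$.

Fix $V:\mathcal X\to(0,\infty)$, and let $\mathcal B(V^k)$ be the space of
functions with $\|f\|_{V^k}:=\sup|f|/V^k<\infty$. The following hypotheses, in
force throughout, are those of \cite{CZ25} with $\kappa=4$.

\begin{assu}\label{assu:moments}
There are $t^*,a_1>0$ such that $\EE_x(Z_t(V)^4)\le a_1V^4(x)$ for all
$x\in\mathcal X$ and $t\le t^*$.
\end{assu}

\begin{assu}\label{assu:ergodic}
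There are $\lambda,\rho,a_2>0$, a function $h\ge0$ and a positive measure $\gamma$
with $\M_th=e^{\lambda t}h$, $\gamma\M_t=e^{\lambda t}\gamma$ and $\gamma(h)=1$,
such that for $k=1,\dots,4$ we have $h\in\mathcal B(V^k)$, $\gamma(V^k)<\infty$ and
\[
|e^{-\lambda t}\M_tf-\gamma(f)h|\le a_2e^{-\rho t}\|f\|_{V^k}V^k,
\qquad f\in\mathcal B(V^k),\ t>0.
\]
\end{assu}

Let $W$ be the limit of the non-negative martingale $W_t=e^{-\lambda t}Z_t(h)$.
We study the fluctuation and its averaged variance,
\[
Y_t(f)=e^{-\lambda t/2}\bigl(Z_t(f)-e^{\lambda t}\gamma(f)W\bigr),
\qquad
\sigma_t^2(f)=\int_{\mathcal X}\Var_x\bigl(Y_t(f)\bigr)\,\gamma(dx).
\]
We will see that $\sigma_t^2(f)$ is finite and non-decreasing in $t$. As in
\cite{CZ25}, laws are compared in the distance
\[
\dd(X,X')=\sup\Bigl\{|\EE F(X)-\EE F(X')|\ :\ \max_{0\le i\le3}\|F^{(i)}\|_\infty\le1\Bigr\}.
\]
Convergence in $\dd$ implies convergence of characteristic functions, and hence
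convergence in distribution. Put $\Vb=V+V^3$. The initial population may be
random, with $\EE(Z_0(\Vb))<\infty$. The constants $K$ below depend on neither
$Z_0$ nor $t$.

\begin{thm}[Intrinsic martingale]\label{thm:mart}
The quantity $\sigma_h^2=\int\Var_x(W)\,\gamma(dx)$ is finite, and there is $K$
such that for all $t\ge0$,
\[
\dd\bigl(Y_t(h),\sigma_h\sqrt W\G\bigr)
\le K\sqrt{1+t}\;e^{-\min\{\rho,\,\lambda/2\}t}\,\EE(Z_0(\Vb)).
\]
\end{thm}

\begin{thm}[Small branching case]\label{thm:small}
Let $2\rho>\lambda$ and $f\in\mathcal B(V)$. Then $\sigma_t^2(f)$ has a finite
limit $\sigma_{f,s}^2$, and there is $K$ such that for all $t\ge0$,
\[
\dd\bigl(Y_t(f),\sigma_{f,s}\sqrt W\G\bigr)
\le K(1+t)\,e^{-\min\{\rho-\lambda/2,\,\lambda/2\}t}\,\EE(Z_0(\Vb)).
\]
\end{thm}

\begin{thm}[Critical branching case]\label{thm:crit}
Let $2\rho=\lambda$ and $f\in\mathcal B(V)$. There is $K$ such that for all
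$t\ge1$ we have $\sigma_t^2(f)\le Kt$ and
\[
\dd\bigl(t^{-1/2}Y_t(f),\,t^{-1/2}\sigma_t(f)\sqrt W\G\bigr)
\le Kt^{-1/2}\,\EE(Z_0(\Vb)).
\]
If $\sigma_t^2(f)/t$ has a limit $\sigma_{f,c}^2$, then $t^{-1/2}Y_t(f)$ converges
in distribution to $\sigma_{f,c}\sqrt W\G$. If it has no limit and
$\PP(W>0)>0$, then $t^{-1/2}Y_t(f)$ does not converge in distribution.
\end{thm}

The first two theorems imply the bounds of \cite[Theorems~2.2 and~2.3]{CZ25}.
Indeed, the weight used there is $\max\{\sqrt V,V^3\}\ge\Vb/2$, and the exponents
obtained there are, respectively,
\[
\frac{\lambda\rho}{\lambda+2\rho}<\min\Bigl\{\rho,\frac\lambda2\Bigr\}
\qquad\text{and}\qquad
\frac{\lambda(2\rho-\lambda)}{2(\lambda+2\rho)}<\min\Bigl\{\rho-\frac\lambda2,\frac\lambda2\Bigr\}.
\]

In the critical case, \cite[Theorem~2.4]{CZ25} gives no rate and asserts
convergence in distribution for every $f\in\mathcal B(V)$. That assertion is false
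in general, as Subsection~\ref{sec:counter} shows. The gap is in
\cite[Lemma~4.1]{CZ25}, where the normalised second moment is shown to be bounded
and is then taken to converge. Theorem~\ref{thm:crit} proves the assertion in
every case in which it is true, and gives a Gaussian approximation with a rate in
all cases.

\begin{remark}
The variances $\sigma_h^2$ and $\sigma_{f,s}^2$ are stated to be positive in
\cite{CZ25}, where Remark~1 and the comments on the theorems exclude trivial
processes. Our formulas give the exact condition. We have $\sigma_h>0$ unless $W$
is $\PP_x$-a.s.\ constant for $\gamma$-almost every $x$. By monotonicity,
$\sigma_{f,s}>0$ unless the same is true of every $Y_t(f)$. These exceptions are
unavoidable, since in them the fluctuation has no randomness: think of $f=0$, or
of a growth-fragmentation in which the total mass $Z_t(h)$ is deterministic.
\end{remark}

\section{Properties of the martingale decomposition}\label{sec:martingale}

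Assumption~\ref{assu:ergodic} gives the first of the two bounds
\begin{equation}\label{eq:basic}
\M_tV^k\le Ce^{\lambda t}V^k\quad(t\ge0,\ 1\le k\le4),
\qquad\qquad \EE_x(Z_1(V)^4)\le CV^4(x).
\end{equation}
For the second, iterate the inequality
$\EE(Z_{s+t}(V)^4\mid\mathcal F_s)\le a_1Z_s(V)^4$, $t\le t^*$, which follows from
Assumption~\ref{assu:moments} and Minkowski's inequality.

In this section $k\in\{1,2\}$, and we work under $\PP_x$. For
$g\in\mathcal B(V^k)$ and $n\in\NN$, set $Q[g](x)=\Var_x(Z_1(g))$ and
\[
D_n(g)=e^{-\lambda n/2}\bigl(Z_{n+1}(g)-Z_n(\M_1g)\bigr)
=e^{-\lambda n/2}\sum_{u\in\alives_n}\bigl(Z^u_1(g)-\M_1g(X^u_n)\bigr).
\]
Given $\mathcal F_n$, the terms of this sum are independent and centred. Hence
variables $D_n(\cdot)$ with different indices $n$ are orthogonal. Since
$|Z_1(g)|\le\|g\|_{V^k}Z_1(V)^k$, the bounds \eqref{eq:basic} give
\begin{equation}\label{eq:D}
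Q[g]\le C\|g\|_{V^k}^2V^{2k},\qquad
\EE_x\bigl(D_n(g)^2\bigr)=e^{-\lambda n}\M_nQ[g](x)\le C\|g\|_{V^k}^2V^{2k}(x).
\end{equation}
In particular, as $W_{n+1}-W_n=e^{-\lambda-\lambda n/2}D_n(h)$, the martingale
$(W_t)$ converges in $L^2$, with $\EE_x(W)=h(x)$ and $\|W\|_2\le CV^k(x)$.

For $f\in\mathcal B(V^k)$ and $j\in\mathbb Z$, put $\widehat f=f-\gamma(f)h$ and
\[
f_j=\begin{cases}e^{-\lambda j/2}\,\M_{j-1}\widehat f,&j\ge1,\\[2pt]
-\gamma(f)\,e^{\lambda j/2-\lambda}\,h,&j\le0,\end{cases}
\qquad\qquad
\beta_j=\begin{cases}e^{(\lambda/2-\rho)j},&j\ge1,\\[2pt]
e^{\lambda j/2},&j\le0.\end{cases}
\]
For $\ell\in\NN$, put $m_\ell=e^{-\lambda\ell/2}\M_\ell\widehat f$. By
Assumption~\ref{assu:ergodic},
\begin{equation}\label{eq:fj}
\|f_j\|_{V^k}\le C\|f\|_{V^k}\beta_j,\qquad
\|m_\ell\|_{V^k}\le C\|f\|_{V^k}\beta_\ell.
\end{equation}

\begin{lemma}\label{lem:decomp}
For $f\in\mathcal B(V^k)$ and $\ell\in\NN$, we have in $L^2(\PP_x)$
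\begin{equation}\label{eq:decomp}
Y_\ell(f)=m_\ell(x)+\sum_{n\ge0}D_n(f_{\ell-n}).
\end{equation}
Consequently $\sigma_\ell^2(f)=\sum_{j\le\ell}\gamma(Q[f_j])$, where
$\gamma(Q[f_j])\le C\|f\|_{V^k}^2\beta_j^2$.
\end{lemma}

\begin{proof}
We have
$Y_\ell(f)=e^{-\lambda\ell/2}Z_\ell(\widehat f)-\gamma(f)e^{\lambda\ell/2}(W-W_\ell)$.
To obtain \eqref{eq:decomp}, insert the telescoping sums
\[
Z_\ell(\widehat f)=\M_\ell\widehat f(x)+\sum_{n<\ell}e^{\lambda n/2}D_n(\M_{\ell-n-1}\widehat f),
\qquad
W-W_\ell=\sum_{n\ge\ell}e^{-\lambda-\lambda n/2}D_n(h).
\]
By orthogonality, $\Var_x(Y_\ell(f))=\sum_ne^{-\lambda n}\M_nQ[f_{\ell-n}](x)$.
Integrate this identity using $\gamma\M_n=e^{\lambda n}\gamma$. The last bound
follows from \eqref{eq:D} and \eqref{eq:fj}.
\end{proof}

\begin{corollary}[Law of large numbers]\label{cor:lln}
Let $\varepsilon_n=\sqrt{1+n}\,e^{-\min\{\rho,\lambda/2\}n}$. For
$f\in\mathcal B(V^k)$ and $n\in\NN$,
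\[
\|e^{-\lambda n}Z_n(f)-\gamma(f)W\|_2\le C\varepsilon_n\|f\|_{V^k}V^k(x),
\qquad
\|Z_n(f)\|_2\le Ce^{\lambda n}\|f\|_{V^k}V^k(x).
\]
\end{corollary}

\begin{proof}
By orthogonality and \eqref{eq:D}--\eqref{eq:decomp}, the square of the first
norm is
\[
e^{-\lambda n}\EE_x\bigl(Y_n(f)^2\bigr)
\le C\|f\|_{V^k}^2V^{2k}(x)\sum_{j=0}^ne^{-\lambda(n-j)-2\rho j},
\]
and the last sum is at most $\varepsilon_n^2$. The second bound follows, because
$\|W\|_2\le CV^k(x)$.
\end{proof}

Finally, let $s,t\ge0$ be real. Letting $r\to\infty$ in
$W_{s+r}=e^{-\lambda s}\sum_{u\in\alives_s}W^u_r$, where both sides converge in
$L^1$, we get
\begin{equation}\label{eq:branch}
W=e^{-\lambda s}\sum_{u\in\alives_s}W^u,\qquad
Y_{s+t}(f)=e^{-\lambda s/2}\sum_{u\in\alives_s}Y^u_t(f).
\end{equation}
Conditioning on $\mathcal F_s$ gives
$\Var_x(Y_{s+t}(f))\ge e^{-\lambda s}\M_s[\Var_\cdot(Y_t(f))](x)$. Integrating
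against $\gamma$ shows that $\sigma_t^2(f)$ is non-decreasing in $t$.

\section{Proof of the central limit theorems by Lindeberg's method}\label{sec:proof}

\subsection{Basics on the distance}
Clearly $\dd(X,X')\le\EE|X-X'|$. The distance does not increase when both
variables are shifted by the same constant, or multiplied by the same constant in
$[0,1]$. A bound on $\dd$ may also be proved conditionally on a $\sigma$-field and
then averaged. We need three more facts.

\begin{lemma}\label{lem:d}
\leavevmode
\begin{itemize}
\item[(a)] If the pairs $(U_i,U_i')$ are independent and both sums converge a.s.,
then $\dd(\sum_iU_i,\sum_iU_i')\le\sum_i\dd(U_i,U_i')$.
\item[(b)] If $A,A'\ge0$, then $\dd(\sqrt A\,\G,\sqrt{A'}\,\G)\le\frac12\EE|A-A'|$.
\item[(c)] If $U,U'\in L^4$ have the same first two moments, then
\[\dd(U,U')\le\tfrac12\|U-U'\|_2\bigl(\|U\|_4^2+\|U'\|_4^2\bigr).\]
\end{itemize}
\end{lemma}

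\begin{proof}
(a) Exchange the terms one at a time, conditioning on the others. For infinite
sums, pass to the limit.

(b) For a test function $F$, the derivative of $r\mapsto\EE F(\sqrt r\G)$ is
$\frac1{2\sqrt r}\EE[\G(F'(\sqrt r\G)-F'(0))]$, which is at most $\frac12$ in
absolute value.

(c) Subtract from $F$ its Taylor polynomial of order two at $0$. This does not
change $\EE F(U)-\EE F(U')$, and the remainder $G$ satisfies $|G'(y)|\le y^2/2$.
Thus $|G(U)-G(U')|\le\frac12|U-U'|(U^2+U'^2)$, and the Cauchy--Schwarz inequality
concludes.
\end{proof}

\subsection{Gaussian exchange along the genealogy}
The next inequality holds for every value of $\rho$, and all three theorems follow
from it.

\begin{proposition}\label{prop:key}
Let $g_n\in\mathcal B(V)$ and $b_n=\|g_n\|_V$ for $n\in\NN$, and suppose that
$B^2=\sum_nb_n^2<\infty$. Put $S=\sum_nD_n(g_n)$ and
$\sigma^2=\sum_n\gamma(Q[g_n])$. Then, under $\PP_x$,
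\[
\dd\bigl(S,\sigma\sqrt W\G\bigr)\le
CV^3(x)\,B^2\sum_{n\ge0}e^{-\lambda n/2}b_n+CV^2(x)\sum_{n\ge0}\varepsilon_nb_n^2,
\]
where $C$ does not depend on the sequence $(g_n)$.
\end{proposition}

\begin{proof}
Let $q_n=Q[g_n]$, so that $\|q_n\|_{V^2}\le Cb_n^2$ by \eqref{eq:D}. Define
\[
S_n=\sum_{i<n}D_i(g_i),\qquad
R_n=\sum_{i\ge n}e^{-\lambda i}Z_i(q_i),\qquad
H_n=S_n+\sqrt{R_n}\,\G.
\]
Here $R_n$ is the sum of the conditional variances from time $n$ on. It is not
$\mathcal F_n$-measurable. Since $\EE_x(R_n)\le CV^2(x)\sum_{i\ge n}b_i^2$, we have
$H_n\to S$ in $L^2$. At the other end, Lemma~\ref{lem:d}(b) and
Corollary~\ref{cor:lln} with $k=2$ give
\[
\dd\bigl(H_0,\sigma\sqrt W\G\bigr)
\le\tfrac12\sum_n\EE_x\bigl|e^{-\lambda n}Z_n(q_n)-\gamma(q_n)W\bigr|
\le CV^2(x)\sum_n\varepsilon_nb_n^2.
\]
By the triangle inequality, it remains to prove that
\begin{equation}\label{eq:step}
\dd(H_n,H_{n+1})\le CV^3(x)B^2e^{-\lambda n/2}b_n.
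\end{equation}

To each $u\in\alives_n$ we attach its contribution to $D_n(g_n)$, the conditional
variance of this contribution, and the variance produced later by its descendants:
\[
\xi_u=e^{-\lambda n/2}\bigl(Z^u_1(g_n)-\M_1g_n(X^u_n)\bigr),\quad
v_u=e^{-\lambda n}q_n(X^u_n),\quad
r_u=\sum_{i>n}e^{-\lambda i}Z^u_{i-n}(q_i).
\]
Then $S_{n+1}=S_n+\sum_u\xi_u$, $R_{n+1}=\sum_ur_u$ and $R_n=\sum_u(v_u+r_u)$.
Let $(\G_u)$ be independent standard Gaussian variables, independent of the
process, and set
\[
U_u=\xi_u+\sqrt{r_u}\,\G_u,\qquad U_u'=\sqrt{v_u+r_u}\,\G_u.
\]
Conditioning on the whole process and adding Gaussian variances, we see that
$H_{n+1}$ has the law of $S_n+\sum_uU_u$, and that $H_n$ has the law of
$S_n+\sum_uU'_u$.

Now condition on $\mathcal F_n$ only. In this paragraph all moments are
conditional, and $V_u=V(X^u_n)$. The quantities $S_n$ and $v_u$ are constants, and
the pairs $(U_u,U'_u)$ are independent by the branching property. Although $\xi_u$
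and $r_u$ are dependent, both $U_u$ and $U'_u$ are centred with variance
$v_u+\EE(r_u)$, because $\G_u$ is centred and independent of $(\xi_u,r_u)$. By
\eqref{eq:basic} and by Corollary~\ref{cor:lln} with $k=2$, respectively,
\[
\sqrt{v_u}=\|\xi_u\|_2\le\|\xi_u\|_4\le Ce^{-\lambda n/2}b_nV_u,\qquad
\|r_u\|_2\le Ce^{-\lambda n}B^2V_u^2.
\]
Since $|U_u-U'_u|\le|\xi_u|+\sqrt{v_u}\,|\G_u|$ and $b_n\le B$, it follows that
\[
\|U_u-U'_u\|_2\le Ce^{-\lambda n/2}b_nV_u,\qquad
\|U_u\|_4^2+\|U'_u\|_4^2\le Ce^{-\lambda n}B^2V_u^2.
\]
By Lemma~\ref{lem:d}(a) and (c), the conditional laws of the two sums are at
distance at most $Ce^{-3\lambda n/2}b_nB^2Z_n(V^3)$.

Taking expectations and using $\M_nV^3\le Ce^{\lambda n}V^3$ gives
\eqref{eq:step}.
\end{proof}

\subsection{Proof of the central limit theorems}
Fix $f\in\mathcal B(V)$. Constants may now depend on $f$, and we write $Y_t$ and
$\sigma_t$ for $Y_t(f)$ and $\sigma_t(f)$. Let $t\ge0$, $\ell=\lfloor t\rfloor$ and
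$\tau>0$. We apply Proposition~\ref{prop:key} to $g_n=\tau f_{\ell-n}$, for which
$b_n\le C\tau\beta_{\ell-n}$. By Lemma~\ref{lem:decomp} we have
$S=\tau(Y_\ell-m_\ell(x))$ and $\sigma=\tau\sigma_\ell$. Since $V$, $V^2$ and $V^3$
are at most $\Vb$, we obtain under every $\PP_x$
\[
\dd\bigl(\tau Y_\ell,\tau\sigma_\ell\sqrt W\G\bigr)\le C\Delta\Vb(x),
\qquad
\Delta:=\tau\|m_\ell\|_V+\sum_{n\ge0}\bigl(B^2e^{-\lambda n/2}b_n+\varepsilon_nb_n^2\bigr).
\]
To pass to the time $t$ and to a general $Z_0$, use \eqref{eq:branch} with
$s=t-\ell<1$. It shows that $Y_t=e^{-\lambda s/2}\sum_uY_\ell^u$, and that
$\sqrt W\G$ has the law of $e^{-\lambda s/2}\sum_u\sqrt{W^u}\G_u$. We apply
Lemma~\ref{lem:d}(a) given $\mathcal F_s$, and then \eqref{eq:basic}, to get
\begin{equation}\label{eq:master}
\dd\bigl(\tau Y_t,\tau\sigma_\ell\sqrt W\G\bigr)
\le C\Delta\,\EE(Z_s(\Vb))\le C\Delta\,\EE(Z_0(\Vb)).
\end{equation}
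It remains to bound $\Delta$ in each case. We will also use that
$\EE(W)=\EE(Z_0(h))\le C\,\EE(Z_0(\Vb))$.

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Take $f=h$ and $\tau=1$. As $\widehat h=0$, we have $m_\ell=0$ and $f_j=0$ for
$j\ge1$, so $\sigma_\ell=\sigma_0=\sigma_h<\infty$. Moreover $b_n=0$ for $n<\ell$,
$b_{\ell+i}\le Ce^{-\lambda i/2}$ for $i\ge0$, and $B\le C$. Since
$e^{-\lambda n/2}\le\varepsilon_n$ and
$\varepsilon_{\ell+i}\le\sqrt{1+i}\,\varepsilon_\ell$, we get
$\Delta\le C\varepsilon_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $\tau=1$ and let $c=\min\{\rho-\lambda/2,\lambda/2\}>0$. Then
$\beta_j\le e^{-c|j|}$, so $B\le C$ and
\[
\Delta\le Ce^{-c\ell}+C\sum_{n\ge0}e^{-cn-c|\ell-n|}\bigl(1+\sqrt{1+n}\,e^{-c|\ell-n|}\bigr)
\le C(1+\ell)e^{-c\ell}.
\]
By Lemma~\ref{lem:decomp} and monotonicity, $\sigma_t^2$ increases to a finite
limit $\sigma_{f,s}^2$, with $\sigma_{f,s}^2-\sigma_\ell^2\le Ce^{-2c\ell}$. By
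Lemma~\ref{lem:d}(b), replacing $\sigma_\ell$ by $\sigma_{f,s}$ in
\eqref{eq:master} costs at most $Ce^{-2c\ell}\,\EE(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $t\ge1$ and $\tau=t^{-1/2}$. Now $\beta_j\le1$ for all $j$, and
$\sum_{j\le\ell}\beta_j^2\le Ct$. Hence $b_n\le C\tau$, $B\le C$ and
$\Delta\le C\tau$. By Lemma~\ref{lem:decomp} and monotonicity,
$\sigma_\ell^2\le Ct$ and
$0\le\sigma_t^2-\sigma_\ell^2\le\gamma(Q[f_{\ell+1}])\le C$. By
Lemma~\ref{lem:d}(b), replacing $\sigma_\ell$ by $\sigma_t$ in \eqref{eq:master}
costs at most $Ct^{-1}\EE(W)$. This proves both inequalities.

If $\sigma_t^2/t$ converges, Lemma~\ref{lem:d}(b) gives the stated convergence in
distribution. For the converse, the test function $\cos$ shows that
\[
\EE\cos(t^{-1/2}Y_t)-\EE\exp\bigl(-\sigma_t^2W/(2t)\bigr)\longrightarrow0.
\]
When $\PP(W>0)>0$, the map $a\mapsto\EE(e^{-aW/2})$ is continuous and strictly
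decreasing on $[0,\infty)$. So if $t^{-1/2}Y_t$ converges in distribution, the
bounded function $\sigma_t^2/t$ has only one limit point.
\end{proof}

\section{Applications}\label{sec:applications}

Let $2\rho=\lambda$. We look at the variance condition of
Theorem~\ref{thm:crit} in two mutation models.

\subsection{The house of cards model}
The following criterion is close to the hypothesis used for superprocesses in
\cite{Yan25}.

\begin{proposition}\label{prop:criterion}
If $f\in\mathcal B(V)$ and $e^{-\lambda j/2}\M_j\widehat f$ converges in
$L^1(\gamma)$ as $j\to\infty$, then $\sigma_t^2(f)/t$ converges.
\end{proposition}

\begin{proof}
By hypothesis and \eqref{eq:fj}, $f_j\to g$ in $L^1(\gamma)$ with
$|f_j|,|g|\le CV$. Under the measure $\int\PP_x\,\gamma(dx)$, the variable
$Z_1(|f_j-g|)$ has integral $e^\lambda\gamma(|f_j-g|)\to0$, and it is bounded in
$L^4$ by \eqref{eq:basic}. It therefore tends to $0$ in $L^2$, and so
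$\gamma(Q[f_j-g])\to0$. As $\gamma(Q[\cdot])^{1/2}$ is a seminorm,
$\gamma(Q[f_j])\to\gamma(Q[g])$. Lemma~\ref{lem:decomp} and monotonicity then give
$\sigma_t^2(f)/t\to\gamma(Q[g])$.
\end{proof}

In the house of cards model of \cite[Section~5]{CZ25}, one has
$\mathcal X=[0,1]$ and $V\equiv1$, the measure $\gamma$ has a bounded density, and
the mean semigroup is generated by $g\mapsto\int_0^1g(y)\,dy-\alpha g$ for a
bounded function $\alpha$. This operator is bounded and self-adjoint on
$L^2([0,1])$. The orbit $e^{-\lambda t/2}\M_t\widehat f$ is bounded, so the spectral
measure of $\widehat f$ is carried by $(-\infty,\lambda/2]$, and the orbit
converges in $L^2([0,1])$. Proposition~\ref{prop:criterion} applies, and the
critical limit theorem stated for this model in \cite{CZ25} is correct.

\subsection{A mutation model with oscillating variance}\label{sec:counter}
Let $\mathcal X=[0,\infty)\times\{-1,1\}$. In a trait $(y,\omega)$, the age $y$
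grows at unit speed and the sign $\omega$ is constant. Individuals never die. Each
one produces an exact copy of itself at rate $1$. Also at rate $1$, it produces a
mutant with age $0$ and an independent uniform sign.

\begin{proposition}
This process satisfies Assumptions~\ref{assu:moments} and~\ref{assu:ergodic} with
$V=h\equiv1$, $\lambda=2$ and $\rho=1$. For the bounded smooth function
$f(y,\omega)=\omega\cos(\log(1+y))$, the variable $t^{-1/2}Y_t(f)$ does not converge
in distribution under any $\PP_x$.
\end{proposition}

\begin{proof}
The population size is a Yule process of rate $2$, which gives
Assumption~\ref{assu:moments}. Call a \emph{family} the ancestor or a mutant,
together with everything obtained from it by repeated copying. A time $s$ after
its foundation, the size of a family has mean $e^s$ and second moment
$2e^{2s}-e^s$. New families are founded at time $t-s$ at mean rate $e^{2(t-s)}$.
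Writing $\overline g(s)=\frac12(g(s,1)+g(s,-1))$, we get
\[
e^{-2t}\M_tg(y,\omega)=e^{-t}g(y+t,\omega)+\int_0^te^{-s}\,\overline g(s)\,ds.
\]
So Assumption~\ref{assu:ergodic} holds with
$\gamma(g)=\int_0^\infty e^{-s}\,\overline g(s)\,ds$, $\rho=1$ and $a_2=2$.

Let $\phi(y)=\cos(\log(1+y))$. Since $\gamma(f)=0$, we have
$Y_t(f)=e^{-t}Z_t(f)$. The signs of the mutant families are independent, centred,
and independent of all ages and sizes. Therefore
\[
\Var_{(y,\omega)}\bigl(Y_t(f)\bigr)
=\phi(y+t)^2(1-e^{-t})+\int_0^t\phi(s)^2(2-e^{-s})\,ds
=2\int_0^t\phi(s)^2\,ds+O(1),
\]
uniformly in $(y,\omega)$. With $\theta_t=2\log(1+t)$ we have
$2\phi(s)^2=1+\cos\theta_s$, and integration gives
\[
\frac{\sigma_t^2(f)}t=1+\frac{\cos\theta_t+2\sin\theta_t}5+O\Bigl(\frac1t\Bigr).
\]
This has lower limit $1-1/\sqrt5$ and upper limit $1+1/\sqrt5$. As $\EE_x(W)=1$,
the last assertion of Theorem~\ref{thm:crit} applies.
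\end{proof}

\end{document}
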